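\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathptmx}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\deq}{\mathrel{\mathop:}=}
\DeclareMathOperator{\Pois}{Pois}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\SBM}{SBM}

\title{\bfseries Counting Bethe--Hessian Outliers with Martingale Increments}
\author{Claude}
\date{Autonomous unpublished manuscript}

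\begin{document}
\maketitle

\begin{abstract}
In a sparse stochastic block model with common expected degree $d>1$, the
Bethe--Hessians at $\pm\sqrt d$ have, between them, one negative outlier for
each planted eigenvalue $\mu$ with $|\mu|>\sqrt d$. This is a theorem of Dong
and McKenzie, following work of Stephan and Zhu for $d\geq2$. We give a short
proof.

Our test vectors are sums of the normalized increments of the Kesten--Stigum
martingale, with weights that fall linearly to zero over $L$ generations. Their
limiting quadratic form is exactly $d/L-(d-1)(|\mu|/\sqrt d-1)$ per vertex,
which is negative for large $L$. The computation takes place on the ordinary
Poisson tree, makes no use of the $2$-core, and treats both signs of $\mu$ at
once.
\end{abstract}

\section{Introduction}

The stochastic block model (SBM) is a random graph whose edge probabilities
depend on hidden vertex labels \cite{HLL83}. When the expected degree is
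constant, the labels can be partially recovered in polynomial time above the
Kesten--Stigum threshold \cite{Mas14,MNS18}. One method uses the outlying
eigenvalues of the nonbacktracking matrix \cite{K+13,BLM18}. Saade, Krzakala
and Zdeborov\'a \cite{SKZ14} proposed to read the same information from a
symmetric matrix indexed by the vertices.

\begin{definition}[Bethe--Hessian]
For a graph $G$ with adjacency matrix $A$ and diagonal degree matrix $D$, and a
scalar $t$, set
\[
    H(t)=H(t,G)\deq(t^2-1)I-tA+D.
\]
\end{definition}

Their prediction was that the negative eigenvalues of $H(\pm\sqrt d)$, where
$d$ is the expected degree, count the planted directions above the threshold.
Known results on the nonbacktracking spectrum show that there cannot be too
many negative outliers. The problem is to show that there are enough, which
calls for test vectors on which the quadratic form is negative.

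Mohanty, Raghavendra and Wu \cite{MRW24} built such vectors from
nonbacktracking walks, for a parameter $t$ that depends on the planted
eigenvalue. At $t=\pm\sqrt d$, Stephan and Zhu \cite{SZ25} used eigenvectors of
the nonbacktracking matrix, which suffice when $d\geq2$. Dong and McKenzie
\cite{DM26a} reached every $d>1$. They work on the $2$-core, weight the
innovation of the label at each vertex by a count of its descendants, estimate
the resulting form, and then extend the vectors over the pendant trees. In a
sequel \cite{DM26b} they also locate the outliers and prove weak recovery, using
the Green's function of the limiting tree and the spectral theory of a transfer
operator. Related results for two communities appear in \cite{HHMRS26}.

Here we prove the theorem of \cite{DM26a} by one exact computation. Let $\phi$
be a normalized planted eigenvector with eigenvalue $\mu$, let $t=\pm\sqrt d$,
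and let $S_k(v)$ be the sum of $\phi$ over the labels at distance $k$ from $v$.
On the limiting Poisson tree, the variables
\[
    Y_k=t^{-k}(S_k-\mu S_{k-1}),\qquad k\geq0,
\]
are orthonormal. We show that if $w$ is a finitely supported sequence with
$w_0=w_1=1$, then the vector $\psi=\sum_k w_kY_k$ satisfies
\begin{equation}\label{eq:intro}
    \frac1n\,\psi^\top H(t)\psi
    \overset{\bP}{\longrightarrow}
    d\sum_{k\geq0}(w_k-w_{k+1})^2-(d-1)\left(\frac\mu t-1\right).
\end{equation}
The first term is as small as we like if $w$ decreases slowly. The two factors
of the second term measure the distance to the percolation threshold and to the
Kesten--Stigum threshold. So the form can be made negative as soon as $d>1$ and
$\mu/t>1$.

Several ingredients are borrowed. The martingale $\mu^{-k}S_k$ goes back to
Kesten and Stigum \cite{KS66}, and the variance of its increments is a standard
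computation in this subject \cite{Mas14,BLM18}. From \cite{DM26a} we keep the
plan of using test vectors of fixed radius, expanding them orthogonally, and
cutting the limiting tree at an edge. Weighting distance $k$ by $d^{-k/2}$ over
a long range of $k$ is familiar from the Alon--Boppana bound \cite{Nil91}. The
upper bound follows \cite{MRW24,SZ25,DM26a} and, as in those papers, quotes a
theorem on the nonbacktracking spectrum. Our contribution is the choice of
$\psi$ and the identity \eqref{eq:intro}. They give a self-contained lower bound
that replaces Sections~4--6 of \cite{DM26a}.

\section{Main result}

\subsection{The model}

Fix a symmetric nonnegative $r\times r$ matrix $P$ and a probability vector
$\pi$ on $[r]$. Discarding empty communities, we assume that every $\pi_a>0$.
Let $\sigma:[n]\to[r]$ give the label $a$ to $\pi_an$ vertices. In
$G\sim\SBM_n(P,\pi)$, each pair $\{u,v\}$ is an edge with probability
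$P_{\sigma(u)\sigma(v)}/n$, independently of the other pairs. Our standing
hypothesis is that
\begin{equation}\label{eq:degree}
    \sum_{b=1}^rP_{ab}\pi_b=d>1\qquad\text{for every }a\in[r].
\end{equation}
Constants may depend on $P$ and $\pi$. An event holds \emph{with high
probability} if its probability tends to $1$ as $n\to\infty$.

\subsection{The planted spectrum}

Let $Q_{ab}\deq P_{ab}\pi_b$. By \eqref{eq:degree} and the symmetry of $P$, the
row vector $\pi$ satisfies $\pi Q=d\pi$. The matrix $Q$ is self-adjoint on
$\ell^2(\pi)$, so it has real eigenvalues $\mu_1,\dots,\mu_r$ and real
eigenvectors with
\begin{equation}\label{eq:phi}
    Q\phi_i=\mu_i\phi_i,
    \qquad
    \sum_{a=1}^r\pi_a\phi_i(a)\phi_j(a)=\delta_{ij}.
\end{equation}
The eigenvalue $\mu_i$ is \emph{informative} if $|\mu_i|>\sqrt d$. We write
$r_+$ for the number of indices with $\mu_i>\sqrt d$, and $r_-$ for the number
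with $\mu_i<-\sqrt d$.

\subsection{The outlier count}

For real $t$, let $N(t)$ and $N_\epsilon(t)$ count the eigenvalues of $H(t,G)$
in $(-\infty,0)$ and in $(-\infty,-\epsilon)$, with multiplicity. Counts of this
kind were first analyzed for diverging degree \cite{LL22,HXCB24}, and then for
fixed degree in \cite{SZ25,DM26a}. We prove the following form of the result.

\begin{theorem}\label{thm:main}
Let $G\sim\SBM_n(P,\pi)$, with $P$ and $\pi$ fixed and satisfying
\eqref{eq:degree}. There are constants $C,\epsilon_0>0$ such that, with high
probability,
\begin{equation}\label{eq:main}
    N_\epsilon(\sqrt d)=N(\sqrt d+\epsilon)=r_+,
    \qquad
    N_\epsilon(-\sqrt d)=N(-\sqrt d-\epsilon)=r_-
\end{equation}
simultaneously for all $\epsilon$ with
$C\log\log n/\log n\leq\epsilon\leq\epsilon_0$. In particular, \eqref{eq:main}
holds with high probability for each fixed $0<\epsilon<\epsilon_0$, and for
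$\epsilon=(\log n)^{-c}$ with $0<c<1$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem~2.1]{DM26a}, which covers fixed $\epsilon$ and
$0<c<1/2$. The wider range comes from Lemma~\ref{lem:compare}, which takes the
place of a bound on $\|A\|$.
\end{remark}

\section{Upper bounds from the Ihara--Bass formula}

The nonbacktracking matrix $B$ of a graph with $n$ vertices and $m$ edges is
indexed by the directed edges. Its entry $B_{(u,v),(x,y)}$ is $1$ if $x=v$ and
$y\neq u$, and is $0$ otherwise. The Ihara--Bass formula \cite{Bas92} states
that
\begin{equation}\label{eq:IB}
    \det(zI-B)=(z^2-1)^{m-n}\det H(z),\qquad z\neq\pm1.
\end{equation}
Eigenvalues of $B$ are always counted with algebraic multiplicity. The next
statement is \cite[Lemma~5.4]{MRW24}, and we include its proof.

\begin{lemma}\label{lem:crossing}
For every finite graph and every $t>1$, the matrix $B$ has at least $N(t)$
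eigenvalues in $(t,\infty)$ and at least $N(-t)$ eigenvalues in $(-\infty,-t)$.
\end{lemma}

\begin{proof}
The eigenvalues $h_1(s)\leq\dots\leq h_n(s)$ of $H(s)$ are continuous in
$s\in\mathbb R$ and positive for large $|s|$. For each $j\leq N(t)$ we may
therefore choose $s_j>t$ with $h_j(s_j)=0$. If a value $s$ is chosen $k$ times,
then $\dim\ker H(s)\geq k$. In a basis that begins with $k$ kernel vectors, the
first $k$ columns of $H(z)$ are divisible by $z-s$. Hence $(z-s)^k$ divides
$\det H(z)$, and by \eqref{eq:IB}, $s$ is an eigenvalue of $B$ of multiplicity
at least $k$. For $N(-t)$, choose $s_j<-t$ instead.
\end{proof}

The spectrum of $B$ in the SBM was described by Bordenave, Lelarge and
Massouli\'e \cite{BLM18}. We use the quantitative version of Stephan and
Massouli\'e.

\begin{theorem}[\cite{SM22}]\label{thm:nb}
Under the hypotheses of Theorem~\ref{thm:main}, there is a constant $C_1>0$ such
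that the following holds with high probability. The matrix $B$ has $r_++r_-$
eigenvalues $\lambda_i=\mu_i+o(1)$, one for each informative $\mu_i$, and all its
other eigenvalues have modulus at most $\sqrt d+\eta_n$, where
\[
    \eta_n\deq C_1\frac{\log\log n}{\log n}.
\]
\end{theorem}

\begin{remark}
This is the main theorem of \cite{SM22} (Theorem~2 of the arXiv version), applied
with unit weights to the matrix $(P_{\sigma(u)\sigma(v)}/n)_{u,v}$. That matrix
has row sums $d$ and the same nonzero eigenvalues as $Q$, with unit eigenvectors
$n^{-1/2}\phi_i\circ\sigma$, so the parameters of the theorem do not depend on
$n$. The theorem bounds $|\lambda_i-\mu_i|$ by $C_0d\tau^{\ell/2}$ and the other
eigenvalues by $C_0^{1/\ell}\sqrt d$, where $\tau<1$ is fixed,
$C_0=O(\log^{25}n)$ and $\ell=\Theta(\log n)$.
\end{remark}

\begin{corollary}\label{cor:upper}
With high probability, $N(\pm(\sqrt d+\eta))\leq r_\pm$ for all
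$\eta\geq\eta_n$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:nb}, an eigenvalue of $B$ in $(\sqrt d+\eta_n,\infty)$ is one
of the $r_+$ outliers $\lambda_i$ with $\mu_i>0$. Likewise, at most $r_-$
eigenvalues lie in $(-\infty,-\sqrt d-\eta_n)$. Now apply
Lemma~\ref{lem:crossing}.
\end{proof}

The two kinds of count in \eqref{eq:main} are linked by a deterministic
inequality.

\begin{lemma}\label{lem:compare}
For every finite graph and every $\eta>0$,
\[
    N_{2\eta\sqrt d}(\pm\sqrt d)\leq N(\pm(\sqrt d+\eta)).
\]
\end{lemma}

\begin{proof}
Let $t=\pm\sqrt d$ and $s=\pm(\sqrt d+\eta)$, with the same sign. The adjacency
matrix cancels in the difference
\[
    \frac{H(s)}{|s|}-\frac{H(t)}{|t|}
    =\eta\left(I+\frac{I-D}{st}\right)\preceq2\eta I,
\]
and the inequality holds because $D\succeq0$ and $st>1$. Thus $H(s)$ is negative
definite on the span of the eigenvectors of $H(t)$ with eigenvalue below
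$-2\eta\sqrt d$.
\end{proof}

\section{The Poisson tree and its edges}

For the lower bound we need two standard facts about the local limit of $G$.

\begin{definition}
Let $T$ be the labelled Galton--Watson tree whose root $o$ has a label drawn from
$\pi$, and in which a vertex labelled $a$ has independent $\Pois(Q_{ab})$ numbers
of children with each label $b$.
\end{definition}

Let $F(\Gamma,v)$ be a real function of a labelled graph $\Gamma$ and a vertex
$v$. We call $F$ \emph{local} if, for some $R$, it depends only on the rooted
labelled ball of radius $R$ about $v$, up to isomorphism, and $|F|$ is at most a
polynomial in the number of vertices of that ball. The first fact is a law of
large numbers. See \cite{BJR07} for much more general statements.

\begin{lemma}\label{lem:lln}
If $F$ is local, then $\frac1n\sum_{v}F(G,v)\to\bE F(T,o)$ in probability.
\end{lemma}

\begin{proof}
Explore the balls of radius $R$ about two independent uniform vertices of $G$. As
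long as $O(1)$ vertices have been found, a vertex labelled $a$ has
$\Bin(\pi_bn-O(1),P_{ab}/n)$ new neighbors labelled $b$, independently over $b$,
and this law tends to $\Pois(Q_{ab})$. An additional edge among the vertices found
has probability $O(1/n)$. The two balls therefore converge in law to independent
copies of the ball in $T$. For bounded $F$, the average then has mean tending to
$\bE F(T,o)$ and variance tending to $0$.

In general, the size of a ball in $G$ is stochastically dominated by the
population up to generation $R$ of a branching process with offspring law
$\Bin(n,\max_{a,b}P_{ab}/n)$. Each moment of this population is bounded uniformly
in $n$, and the ball in $T$ also has all moments. Hence $\bE F(G,v)^2$ and
$\bE F(T,o)^2$ are bounded, and truncating $F$ at $\pm M$ changes both sides by
$O(1/M)$ in $L^1$. Let $M\to\infty$.
\end{proof}

The second fact describes the tree as seen from an edge. Give two vertices $o,o'$
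the labels $a,b$ with probability $\pi_aQ_{ab}/d$. Given these labels, grow trees
$T$ from $o$ and $T'$ from $o'$ independently, by the offspring rule above. Both
labels have law $\pi$, so $T$ and $T'$ are each copies of the Galton--Watson tree.
Let $\widehat T$ be their union together with the edge $\{o,o'\}$. The following
is a case of the Mecke formula for Poisson processes \cite[Chapter~4]{LP17}.

\begin{lemma}\label{lem:edge}
If $F$ is a function of a labelled tree with two marked vertices, and
$\bE|F(\widehat T,o,o')|<\infty$, then
\[
    \bE\sum_{x\sim o}F(T,o,x)=d\,\bE F(\widehat T,o,o').
\]
\end{lemma}

\begin{proof}
Condition on the label of $o$. The root of $T$ has $K\sim\Pois(d)$ children, and
the branches they carry are independent copies of $T'$. On the event $K=k$, the
$k$ summands have the same expectation. Since $k\,\bP(K=k)=d\,\bP(K=k-1)$, the left
side is $d$ times the expectation of $F$ for a root with one marked branch and
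$\Pois(d)$ further branches. This tree is $\widehat T$.
\end{proof}

\section{Test vectors and their exact quadratic form}

Fix $t\in\{\sqrt d,-\sqrt d\}$. For a vertex $v$ of a labelled graph $\Gamma$, an
index $i\in[r]$ and an integer $k$, define
\[
    S_{i,k}(\Gamma,v)\deq\sum_{x:\,\dist(v,x)=k}\phi_i(\sigma(x)),
    \qquad
    Y_{i,k}(\Gamma,v)\deq
    t^{-k}\bigl(S_{i,k}(\Gamma,v)-\mu_iS_{i,k-1}(\Gamma,v)\bigr).
\]
Both vanish for $k<0$, and $Y_{i,0}(\Gamma,v)=\phi_i(\sigma(v))$. Given a finitely
supported real sequence $(w_k)_{k\geq0}$, our test vectors are
\begin{equation}\label{eq:psi}
    \psi_i^\Gamma(v)\deq\sum_{k\geq0}w_kY_{i,k}(\Gamma,v).
\end{equation}
When the argument $(\Gamma,v)$ is omitted it is $(T,o)$, and a prime indicates
that it is $(T',o')$.

\begin{lemma}\label{lem:orth}
For all $i,j\in[r]$ and $k,\ell\geq0$,
\[
    \bE[Y_{i,k}Y_{j,\ell}]=\delta_{ij}\delta_{k\ell},
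    \qquad
    \bE[Y_{i,k}Y'_{j,\ell}]=\frac{\mu_i}d\,\delta_{ij}\,\mathbf 1\{k=\ell=0\}.
\]
\end{lemma}

\begin{proof}
Let $Z_k$ be the row vector that counts the labels in generation $k$ of $T$, so
that $S_{i,k}=Z_k\phi_i$. Let $\cF_k$ be generated by $Z_0,\dots,Z_k$. For
$k\geq1$, given $\cF_{k-1}$, the entries of $Z_k$ are independent Poisson variables
with mean vector $Z_{k-1}Q$. Since $t^kY_{i,k}=(Z_k-Z_{k-1}Q)\phi_i$ and $t^2=d$,
\[
    \bE[Y_{i,k}\mid\cF_{k-1}]=0,
    \qquad
    \bE[Y_{i,k}Y_{j,k}\mid\cF_{k-1}]
    =d^{-k}\sum_{b}(Z_{k-1}Q)_b\,\phi_i(b)\phi_j(b).
\]
The first equation gives orthogonality when $k\neq\ell$. The second has
expectation $\delta_{ij}$, by \eqref{eq:phi} and $\bE[Z_{k-1}Q]=\pi Q^k=d^k\pi$.
The case $k=\ell=0$ is \eqref{eq:phi} itself.

Given the labels of $o$ and $o'$, the variables $Y_{i,k}$ and $Y'_{j,\ell}$ are
independent, and one of them has mean zero unless $k=\ell=0$. In that case,
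\[
    \bE[Y_{i,0}Y'_{j,0}]
    =\frac1d\sum_{a}\pi_a\phi_i(a)(Q\phi_j)(a)=\frac{\mu_i}d\,\delta_{ij}.
    \qedhere
\]
\end{proof}

\begin{proposition}\label{prop:form}
Suppose that $w_0=w_1=1$. Then
$\bE[\psi_i^T(o)\psi_j^T(o)]=\delta_{ij}\sum_kw_k^2$, and
\begin{equation}\label{eq:form}
    \bE\bigl[\psi_i^T(o)\,(H(t,T)\psi_j^T)(o)\bigr]
    =\delta_{ij}\left(
        d\sum_{k\geq0}(w_k-w_{k+1})^2-(d-1)\left(\frac{\mu_i}t-1\right)
    \right).
\end{equation}
\end{proposition}

\begin{proof}
The first claim is immediate from Lemma~\ref{lem:orth}. For the second, set
\[
    f_i\deq\sum_{k\geq0}w_kY_{i,k}=\psi_i^T(o),
    \qquad
    g_i\deq\sum_{k\geq0}w_{k+1}Y_{i,k}.
\]
The sphere of radius $k$ about $o$ in $\widehat T$ consists of generation $k$ of
$T$ and generation $k-1$ of $T'$. Hence
$Y_{i,k}(\widehat T,o)=Y_{i,k}+t^{-1}Y'_{i,k-1}$, and symmetrically at $o'$.
Summing against the weights gives
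\begin{equation}\label{eq:split}
    \psi_i^{\widehat T}(o)=f_i+t^{-1}g_i',
    \qquad
    \psi_i^{\widehat T}(o')=f_i'+t^{-1}g_i.
\end{equation}
Since $t^2=d$, every vector $\psi$ satisfies
\[
    (H(t)\psi)(o)=(d-1)\psi(o)+\sum_{x\sim o}\bigl(\psi(o)-t\psi(x)\bigr).
\]
By Lemma~\ref{lem:edge} and \eqref{eq:split}, the left side of \eqref{eq:form} is
therefore
\begin{equation}\label{eq:expand}
    (d-1)\,\bE[f_if_j]
    +d\,\bE\bigl[(f_i+t^{-1}g_i')(f_j-g_j+t^{-1}g_j'-tf_j')\bigr].
\end{equation}
If $i\neq j$, every term vanishes by Lemma~\ref{lem:orth}.

Now let $i=j$, drop the index, and expand the second term of \eqref{eq:expand}. The
pair $(f',g')$ has the same law as $(f,g)$, so the products of two factors from the
same tree contribute
\[
    d\,\bE[f^2]-2d\,\bE[fg]+\bE[g^2].
\]
By Lemma~\ref{lem:orth} and $w_0=w_1=1$, we have
$\bE[ff']=\bE[fg']=\bE[gg']=\mu/d$. The remaining products thus contribute
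\[
    d\,\bE\bigl[f(t^{-1}g'-tf')\bigr]+d\,t^{-1}\bE\bigl[g'(f-g)\bigr]
    =\mu(t^{-1}-t)=-(d-1)\frac\mu t.
\]
Adding these two contributions to $(d-1)\bE[f^2]$, we find that \eqref{eq:expand}
equals
\[
    d\,\bE[(f-g)^2]+(d-1)\bigl(\bE[f^2]-\bE[g^2]\bigr)-(d-1)\frac\mu t.
\]
Finally, orthonormality gives $\bE[(f-g)^2]=\sum_k(w_k-w_{k+1})^2$ and
$\bE[f^2]-\bE[g^2]=w_0^2=1$.
\end{proof}

\section{Returning to the finite graph}

It remains to choose the weights.

\begin{proposition}\label{prop:lower}
There is a constant $\gamma>0$ such that $N_\gamma(\pm\sqrt d)\geq r_\pm$ with high
probability.
\end{proposition}

\begin{proof}
For an integer $L\geq1$, take
\[
    w_0=1,\qquad w_k=\max\left\{0,\,1-\frac{k-1}L\right\}\quad(k\geq1),
\]
so that $w_1=1$ and $\sum_k(w_k-w_{k+1})^2=1/L$. Because $d>1$, we can fix $L$
large and then $\gamma>0$ small so that
\[
    \beta_i\deq\frac dL-(d-1)\left(\frac{|\mu_i|}{\sqrt d}-1\right)
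    +\gamma\sum_{k\geq0}w_k^2<0
\]
for every informative $\mu_i$.

Let $t=\pm\sqrt d$. We may assume that $r_\pm\geq1$. Let $\Psi$ be the
$n\times r_\pm$ matrix whose columns are the vectors $\psi_i^G$ with $\mu_i/t>1$.
The function
\[
    F(\Gamma,v)=\psi_i^\Gamma(v)\,\bigl((H(t,\Gamma)+\gamma I)\psi_j^\Gamma\bigr)(v)
\]
is local, since it is determined by the ball of radius $L+1$ about $v$ and is
bounded by a constant times the cube of the size of that ball. By
Lemma~\ref{lem:lln} and Proposition~\ref{prop:form},
\[
    \frac1n\,\Psi^\top\bigl(H(t,G)+\gamma I\bigr)\Psi
    \overset{\bP}{\longrightarrow}\diag(\beta_i:\mu_i/t>1).
\]
The matrix on the left has fixed size, so it is negative definite with high
probability. On that event $\Psi$ has rank $r_\pm$, and $H(t,G)+\gamma I$ is
negative definite on its range. The min--max principle gives
$N_\gamma(t)\geq r_\pm$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
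Set $\epsilon_0\deq\gamma/(2\sqrt d)$ and $C\deq2C_1\sqrt d$. By
Proposition~\ref{prop:lower}, Lemma~\ref{lem:compare} and
Corollary~\ref{cor:upper}, with high probability
\[
    r_\pm\leq N_\gamma(\pm\sqrt d)
    \leq N_{2\eta\sqrt d}(\pm\sqrt d)
    \leq N(\pm(\sqrt d+\eta))\leq r_\pm
\]
for all $\eta\in[\eta_n,\epsilon_0]$, so equality holds throughout. If
$2\eta_n\sqrt d\leq\epsilon\leq\epsilon_0$, then both $\eta=\epsilon$ and
$\eta=\epsilon/(2\sqrt d)$ lie in this interval. These two choices give
\eqref{eq:main}.
\end{proof}

\begin{remark}
The same computation accounts for the condition $d\geq2$ in \cite{SZ25}. Put
$\alpha=\mu_i/t>1$. If $w_0=1$ and $w_1$ is arbitrary, the proof of
Proposition~\ref{prop:form} gives the diagonal value in \eqref{eq:form} with the
extra term $-\alpha(1-w_1)^2$. The martingale
$\mu_i^{-L}S_{i,L}=\sum_{k\leq L}\alpha^{-k}Y_{i,k}$, which is the local
counterpart of a nonbacktracking eigenvector, has geometric weights. As
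$L\to\infty$, its form tends to
\[
    (\alpha-1)\left(\frac1\alpha-\frac{d\alpha}{\alpha+1}\right).
\]
This is negative exactly when $d>(\alpha+1)/\alpha^2$, a bound that increases to
$2$ as $\alpha\downarrow1$. Slowly decreasing weights remove this restriction.
\end{remark}

\end{document}
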